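\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\title{Neutrino-mode bounds on short-baseline antineutrino appearance
for any number of sterile neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive optimal bounds on short-baseline $\bar\nu_\mu\to\bar\nu_e$
transitions in terms of $\nu_\mu\to\nu_e$ transitions and active-sterile
mixing, for any number of sterile neutrinos and arbitrary CP violation.
In the limit of a null result in neutrino mode, the appearance-disappearance
bound becomes stronger by exactly a factor of four.
We give explicit bounds for finite sensitivity and construct the schemes
which saturate them.
\end{abstract}

\section{Introduction}

The LSND excess of $\bar\nu_e$ events \cite{LSND} is still unexplained.
Laveder and Giunti \cite{LG}, reviewing the global fit of Ref.~\cite{GLLL},
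concluded in 2013 that the case for short-baseline appearance rested on this
one experiment, and that the data gave no reason to prefer 3+2 to 3+1 mixing
(see also \cite{KMMS}).
The 3+1 interpretation has since run into a $4.7\sigma$
appearance-disappearance tension \cite{Dentler}, and MicroBooNE has excluded it
at 95\% CL, leaving open the case of several sterile neutrinos \cite{uB}.
The direct test by JSNS$^2$ is not yet conclusive \cite{JSNS}.

The LSND signal is in antineutrinos, whereas the Booster beam used by
MicroBooNE and by the SBN program consists mostly of neutrinos.
With two or more sterile neutrinos, CP violation can separate the two channels.
This has been studied with fits of particular schemes
\cite{Karagiorgi,MS,Nelson,KMMS}.
The analytic constraints known to us for a general 3+$N$ scheme do not use
neutrino-mode data.
They are the relation between the appearance and disappearance amplitudes of
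each massive neutrino \cite{GZ} and the Cauchy--Schwarz bound
\begin{equation}
P_{\bar\nu_\mu\to\bar\nu_e}\le 4\,d_e d_\mu ,
\label{old}
\end{equation}
which goes back to the four-neutrino analyses of Refs.~\cite{OY,BGG,BGG2}.
Here $d_\alpha$ is the total mixing of $\nu_\alpha$ with the additional states.

In this paper we determine how much a neutrino-mode search adds to
Eq.~(\ref{old}) when $N$ is unknown.
After fixing the formalism (Section~\ref{Mixing}), we prove the following
results (Sections~\ref{Any} and \ref{Measured}).
A) As the limit on $\nu_\mu\to\nu_e$ in any given interval of $L/E$ tends to
zero, the optimal constant in Eq.~(\ref{old}) tends to 1, if the additional
states are heavier than the standard ones.
B) The constant 1 is approached by schemes whose disappearance has no
resolvable spectral distortion at first order in the mixing.
C) Null results at the first $n-1$ multiples of the antineutrino $L/E$ give the
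optimal constant $\sec^{2n+2}[\pi/(2n+2)]$, with an explicit correction for
finite sensitivity.
D) There is a similar optimal bound which contains only oscillation
probabilities.
All of them hold to all orders in the mixing.
The results are analytic, and we do not perform a fit of the data.

\section{3+$N$ Mixing}
\label{Mixing}

We consider unitary propagation in vacuum and neglect, as usual at short
baselines, the solar and atmospheric squared-mass differences.
The index $k=1,\dots,N$ labels only the additional massive neutrinos.
They have squared-mass differences $\lambda_k$ with respect to the standard
ones and mixing matrix elements $U_{\alpha k}$.
With $t=L/2E$, the $\nu_\mu\to\nu_e$ amplitude is
\begin{equation}
A(t)=\sum_k c_k\left(e^{-i\lambda_k t}-1\right),
\qquad c_k=U_{ek}U_{\mu k}^* .
\label{amp}
\end{equation}
For antineutrinos the $c_k$'s are conjugated.
Hence, the two probabilities are values of one function at opposite arguments:
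\begin{equation}
P(t)\equiv P_{\nu_\mu\to\nu_e}=|A(t)|^2,
\qquad
\bar P(t)\equiv P_{\bar\nu_\mu\to\bar\nu_e}=|A(-t)|^2 .
\end{equation}
We define
\begin{equation}
d_\alpha=\sum_k|U_{\alpha k}|^2,
\qquad
a=\sqrt{d_e d_\mu}\ \ge\ \sum_k|c_k| .
\label{a}
\end{equation}
It follows that $|A|\le2a$, which is Eq.~(\ref{old}).
The 3+1 scheme saturates it at the oscillation maximum.

Conversely, let $d_e+d_\mu\le1$.
Then any set of $c_k$'s with $\sum_k|c_k|=a$ comes from a unitary mixing
matrix. Indeed, take
\begin{equation}
U_{ek}=\sqrt{d_e|c_k|/a},
\qquad
U_{\mu k}=\sqrt{d_\mu|c_k|/a}\;e^{-i\arg c_k}.
\label{real}
\end{equation}
The $2\times2$ Gram matrix $G$ of these two vectors has trace at most one, so
that $1-G\ge0$.
For the mixing with the standard states, take $(1-G)^{1/2}$ times the $e$ and
$\mu$ rows of any unitary $3\times3$ matrix.
This gives two orthonormal rows, which can be completed to a unitary matrix.
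Therefore, in our examples it is enough to specify $\lambda_k$ and $c_k$.

Let $z_k=e^{-i\lambda_kt}$.
For any polynomial $f(z)=\sum_lf_lz^l$ with $f(1)=0$, Eq.~(\ref{amp}) gives
\begin{equation}
\sum_l f_l\,A\big((l-1)t\big)=\sum_k c_k\,z_k^{-1}f(z_k).
\label{id}
\end{equation}
On the left, the term $l=0$ is the antineutrino amplitude, the term $l=1$
vanishes, and the others are neutrino amplitudes at multiples of $t$.

If $N$ is known, we can follow Tur\'an \cite{Turan} and choose
$f(z)=(z-1)\prod_k(z-z_k)$.
The right-hand side vanishes, $|f_0|=1$ and $|f_l|\le\binom{N+1}{l}$. Hence,
\begin{equation}
\sqrt{\bar P(t)}\le\sum_{j=1}^{N}\binom{N+1}{j+1}\sqrt{P(jt)} .
\label{fixedN}
\end{equation}
For $N=1$ this expresses the absence of CP violation.
In the 3+2 scheme it reads
\begin{equation}
\sqrt{\bar P(t)}\le3\sqrt{P(t)}+\sqrt{P(2t)},
\label{32}
\end{equation}
for all masses, mixings and phases.
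The coefficients cannot be lowered.
For distinct $z_k\ne1$ the $N\times N$ matrix $z_k^j-1$ is invertible, so that
$A(t),\dots,A(Nt)$ can be prescribed up to a common scale, and
$|f_l|\to\binom{N+1}{l}$ when all $z_k\to1$.
However, the coefficients grow exponentially with $N$.
A bound which is uniform in $N$ must involve the mixing.

\section{Beyond 3+2 Mixing: Any Number of Sterile Neutrinos}
\label{Any}

Let all $\lambda_k$ be positive, and suppose that $P\le\epsilon^2$ in an
interval $W=[t_1,t_2]$, with $0\le t_1<t_2$.
Then, for any $N$ and any $t>0$,
\begin{equation}
\sqrt{\bar P(t)}\le a+(2a)^{1-\omega}\epsilon^{\omega},
\qquad
\omega=\frac1\pi\arcsin\frac{t_2-t_1}{t_1+t_2+2t}.
\label{interval}
\end{equation}

To prove it, we continue Eq.~(\ref{amp}) to the point $\zeta=-t-i\gamma$, with
$\gamma=\sqrt{(t+t_1)(t+t_2)}$.
Since $0<1-e^{-\lambda_k\gamma}<1$, we have
\begin{equation}
|A(-t)-A(\zeta)|
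=\Big|\sum_kc_k\,e^{i\lambda_kt}\big(1-e^{-\lambda_k\gamma}\big)\Big|\le a .
\label{step}
\end{equation}
The function $A$ is entire and is bounded by $2a$ in the closed lower
half-plane.
Such a function obeys the Poisson inequality (see \cite{Garnett})
\begin{equation}
\ln|A(\zeta)|\le\int_{-\infty}^{\infty}K(s)\ln|A(s)|\,ds,
\qquad
K(s)=\frac1\pi\,\frac{\gamma}{(s+t)^2+\gamma^2}.
\end{equation}
The total integral of $K$ is one, and its integral over $W$ is
\[
\frac1\pi\left[\arctan\frac{t+t_2}{\gamma}-\arctan\frac{t+t_1}{\gamma}\right]
=\omega .
\]
Using $|A|\le\epsilon$ in $W$ and $|A|\le2a$ elsewhere, we obtain the
two-constants estimate $|A(\zeta)|\le\epsilon^\omega(2a)^{1-\omega}$.
Together with Eq.~(\ref{step}), this proves Eq.~(\ref{interval}).

By the concavity of the logarithm, it is enough that $\epsilon^2$ bounds the
mean of $P$ in $W$ with weight $K$.
Thus, a limit on a single integrated rate is sufficient.
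Note also that $W$ need not contain the $L/E$ of the antineutrino experiment.

The term $a$ in Eq.~(\ref{interval}) cannot be reduced.
Fix $t_0>0$ and $T>0$, put $\tau=T+2t_0$, and consider the tower
\begin{equation}
\lambda_k=\Lambda+\frac{2\pi k}{\tau},
\qquad
c_k=a\,w_k\,e^{-i\lambda_kt_0},
\qquad
w_k\ge0,\quad\sum_kw_k=1,
\label{tower}
\end{equation}
with any $\Lambda>0$.\footnote{CP violation from the interference of two nearly
degenerate heavy neutrinos was considered in Ref.~\cite{PPS}, where the signal
is produced by their decay. Here all states are stable.}
In terms of $\phi(t)=\sum_kw_ke^{-i\lambda_kt}$, the amplitude is
\begin{equation}
A(t)=a\left[\phi(t+t_0)-\phi(t_0)\right].
\end{equation}
As in a spin echo, the contributions of the additional states come into phase
at a chosen point, $t=-t_0$, which belongs to the antineutrino channel.
If $\rho$ is the maximum of $|\phi|$ in $[t_0,T+t_0]$, then
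\begin{equation}
\sqrt{P(t)}\le2\rho\,a\quad(0\le t\le T),
\qquad
\sqrt{\bar P(t)}\ge a\left(|\phi(t_0-t)|-\rho\right).
\label{echo}
\end{equation}
The binomial weights $w_k=2^{1-N}\binom{N-1}{k-1}$ give
$|\phi(t)|=|\cos(\pi t/\tau)|^{N-1}$ and $\rho=\cos^{N-1}(\pi t_0/\tau)$.
For large $N$, neutrino appearance is exponentially small in the whole range
$[0,T]$, while $\bar P(t_0)\ge(1-\rho)^2d_ed_\mu$.

Taking $t_0=t$ and $T=t_2$, and using Eq.~(\ref{interval}), we arrive at our
main result:
\begin{equation}
\lim_{\epsilon\to0}\ \sup\,\bar P(t)=d_e\,d_\mu .
\label{main}
\end{equation}
The supremum is over all $N$, all positive $\lambda_k$ and all mixing matrices
with given $d_e$ and $d_\mu$ (with $d_e+d_\mu\le1$) for which $P\le\epsilon^2$
in $W$.
The limit is the same for every $t>0$ and every $W$.

The same example shows that a ratio $\bar P(t_0)/\max_{[0,T]}P=\mathcal R\gg1$
can be obtained with $N$ of the order of $\ln\mathcal R$.
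This order is also necessary.
Indeed, the Tur\'an--Nazarov inequality \cite{Nazarov} states that a sum of
$N+1$ exponentials with real frequencies obeys
$\sup_I|A|\le(C_0|I|/|J|)^N\sup_J|A|$ for intervals $J\subset I$, with an
absolute constant $C_0$ (see \cite{Zhang} for sharper recent estimates).

The antineutrino peak need not become narrow as $N$ grows.
The function of period $\tau$ equal to $\max(0,1-|t|/t_0)$ for $|t|\le\tau/2$
has the non-negative Fourier coefficients
$\tau\sin^2(\pi lt_0/\tau)/(\pi^2l^2t_0)$, equal to $t_0/\tau$ for $l=0$, whose
sum is one.
Let us use the $N$ central ones, normalized, as the weights $w_k$.
Then $|\phi|$ converges uniformly to this function and $\rho\to0$.
For any antineutrino spectrum with
$\delta=\langle|t-t_0|\rangle/t_0<1$, Eq.~(\ref{echo}) and
$\langle|\phi|^2\rangle\ge\langle|\phi|\rangle^2$ give
\begin{equation}
\lim_{N\to\infty}\langle\bar P\rangle\ge(1-\delta)^2\,d_ed_\mu .
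\label{broad}
\end{equation}

It is remarkable that these schemes can also escape the searches for spectral
distortions in disappearance.
From Eq.~(\ref{real}), $|U_{\alpha k}|^2=d_\alpha w_k$, and the disappearance
probability $D_\alpha=1-P_{\nu_\alpha\to\nu_\alpha}$ is
\begin{equation}
D_\alpha(t)=2d_\alpha-2d_\alpha(1-d_\alpha)\,\mathrm{Re}\,\phi(t)
-d_\alpha^2\left(1+|\phi(t)|^2\right).
\end{equation}
If $r(t)$ is a resolution function with total variation $\mathrm{Var}(r)$, an
integration by parts gives $|\int r\phi\,dt|\le\mathrm{Var}(r)/\Lambda$.
On the other hand, $|\phi|$ and $\rho$ do not depend on $\Lambda$.
Hence, for large $\Lambda$ the observed disappearance is the constant
$2d_\alpha$, up to terms of order $d_\alpha^2$, and Eqs.~(\ref{echo}) and
(\ref{broad}) are unchanged.

The convergence in Eq.~(\ref{interval}) is slow.
For a neutrino window $0.2\le L/E\le2.3$~m/MeV and antineutrinos at
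$0.7$~m/MeV, one has $\omega\simeq0.18$.
For a realistic sensitivity the following bound, which is linear in the
neutrino amplitudes, is more useful.
For any integer $n\ge1$, any $N$ and either sign of the $\lambda_k$'s,
\begin{equation}
\sqrt{\bar P(t)}\le M_n\sqrt{d_ed_\mu}+\sum_{j=1}^{n-1}\kappa_j\sqrt{P(jt)},
\label{grid}
\end{equation}
where
\begin{equation}
M_n=\sec^{n+1}\beta,\qquad
\beta=\frac{\pi}{2n+2},\qquad
\kappa_j>0,\qquad
\sum_{j=1}^{n-1}\kappa_j=1-n\tan^2\beta<1 .
\end{equation}
The case $n=1$ is Eq.~(\ref{old}), and $M_n\to1$ for $n\to\infty$.
The next two cases are
\begin{align}
\sqrt{\bar P(t)}&\le\frac{8}{\sqrt{27}}\sqrt{d_ed_\mu}+\frac13\sqrt{P(t)},\\
\sqrt{\bar P(t)}&\le1.373\sqrt{d_ed_\mu}+0.314\sqrt{P(t)}+0.172\sqrt{P(2t)} .
\end{align}

For the proof we need a polynomial of degree $n$ with $p(0)=1$ and $p(1)=0$
which is as small as possible on the unit circle.
This is a problem of Hal\'asz, and its solution $M_n$ is due to Lachance, Saff
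and Varga \cite{LSV}.
Since we need also the signs of the coefficients and the extremal mixing
scheme, we give a direct construction:
\begin{equation}
p(z)=M_n\left[(RZ)^{n+1}\right]_{11},
\quad
R=\begin{pmatrix}\cos\beta&-\sin\beta\\ \sin\beta&\cos\beta\end{pmatrix},
\quad
Z=\begin{pmatrix}1&0\\0&z\end{pmatrix}.
\end{equation}
For $|z|=1$ the matrix $RZ$ is unitary, so that $|p(z)|\le M_n$.
Moreover, $p(0)=M_n\cos^{n+1}\beta=1$ and $p(1)=M_n\cos(\pi/2)=0$.

The matrix product is a sum over $n$ intermediate indices, so that $p$ has
degree at most $n$.
There are $\binom{l-1}{s-1}\binom{n+1-l}{s}$ index sequences in which the index
2 occurs $l$ times in $s$ separate runs, and each contributes
$(-\tan^2\beta)^sz^l$ to $p$. Hence, for $1\le l\le n$,
\begin{equation}
p_l=\sum_{s\ge1}(-\tan^2\beta)^s\binom{l-1}{s-1}\binom{n+1-l}{s}.
\end{equation}
Since $\tan\beta\le2/(n+1)$, the ratio of successive non-zero terms has modulus
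\[
\tan^2\beta\;\frac{(l-s)(n+1-l-s)}{s(s+1)}
\le\frac{4}{(n+1)^2}\,\frac{(n-1)^2}{8}<1 .
\]
The sum is alternating and its first term is negative, so that $p_l<0$.
We define $\kappa_j=-p_{j+1}$.
Their sum follows from $p(1)=0$ and $p_1=-n\tan^2\beta$.
With $f=p$, Eq.~(\ref{id}) becomes
\begin{equation}
A(-t)-\sum_{j=1}^{n-1}\kappa_jA(jt)=\sum_kc_kz_k^{-1}p(z_k).
\label{idp}
\end{equation}
The right-hand side has modulus at most $M_na$, which proves Eq.~(\ref{grid}).

We now show that Eq.~(\ref{grid}) is saturated by a 3+$n$ scheme.
Define $0<\psi_1<\dots<\psi_n<\pi$ by $\cos\beta\cos\psi_k=\cos2k\beta$, and
choose
\begin{equation}
\lambda_kt=2\psi_k,
\qquad
c_k=\frac{C\,z_k}{1-z_k}\prod_{l\ne k}\frac{z_l}{z_l-z_k},
\qquad C>0 .
\label{ext}
\end{equation}
Let $f$ have degree at most $n$ and $f(1)=0$.
Lagrange interpolation of $f(z)/(1-z)$ at the points $z_k$ shows that the
right-hand side of Eq.~(\ref{id}) is equal to $Cf(0)$.
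The choices $f=1-z$ and $f=z^{j+1}-z$ give
\[
A(-t)=C,\qquad A(jt)=0\quad(1\le j\le n-1).
\]
At $z=z_k$ the matrix $e^{i\psi_k}RZ$ belongs to SU(2) and has trace
$2\cos2k\beta$.
Therefore, its $(n+1)$-th power is $(-1)^k$, and
$p(z_k)=(-1)^kM_ne^{-i(n+1)\psi_k}$.
Using $(1-e^{-2ix})^{-1}=e^{ix}/(2i\sin x)$ in Eq.~(\ref{ext}), we find
\begin{equation}
c_kz_k^{-1}p(z_k)=
\frac{CM_n\,e^{-i\sum_l\psi_l}}{(2i)^n}\;
\frac{(-1)^k}{\sin\psi_k\prod_{l\ne k}\sin(\psi_k-\psi_l)} .
\end{equation}
The product of sines has the sign $(-1)^{n-k}$, so that these $n$ numbers have
the same phase.
Since their sum is $C$, they are positive and $C=M_n\sum_k|c_k|$.
With the mixing in Eq.~(\ref{real}), we obtain $\bar P(t)=M_n^2d_ed_\mu$, as
claimed.
Fewer than $n$ additional states cannot do this, because Eq.~(\ref{fixedN})
would give $\bar P(t)=0$.
For $n=2$ and $L/E=0.7$~m/MeV, the extremal scheme has squared-mass differences
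of about $1.1$ and $2.5$~eV$^2$.

The $\kappa_j$'s are also optimal, once the first coefficient is fixed at
$M_n$.
The $(n-1)\times n$ matrix $z_k^j-1$ has rank $n-1$.
Hence, a change of order $\epsilon$ of the $c_k$'s produces any prescribed
values $A(jt)=\epsilon_j\ge0$ of order $\epsilon$.
The terms on the right of Eq.~(\ref{idp}) acquire phases of order $\epsilon$,
so that the real part of their sum is $M_n\sum_k|c_k|-O(\epsilon^2)$.
Thus, Eq.~(\ref{grid}) remains an equality at first order in $\epsilon$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|ccccc}
$n$ & 1 & 2 & 3 & 4 & $\infty$\\
neutrino data at & -- & $t$ & $t,2t$ & $t,2t,3t$ & all $jt$\\
\hline
$M_n^2$ & 4 & 2.370 & 1.884 & 1.652 & 1\\
$\sum_j\kappa_j$ & 0 & 0.333 & 0.485 & 0.578 & 1\\
\hline
$10^3\,d_ed_\mu$ for $P=0$ & 0.66 & 1.11 & 1.40 & 1.60 & 2.64\\
$10^3\,d_ed_\mu$ for $P\le10^{-4}$ & 0.66 & 0.97 & 1.15 & 1.26 & 1.71
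\end{tabular}
\end{center}
\caption{\label{tab}\footnotesize
The constants in Eq.~(\ref{grid}) and the lower bounds on $d_ed_\mu$ which
follow from the LSND central value
$\langle\bar P\rangle=2.64\times10^{-3}$, for any number of sterile neutrinos.
The last two lines assume, respectively, an exact null result and a
hypothetical limit $P\le10^{-4}$ in neutrino mode.
The column $n=1$ is the known bound (\ref{old}).}
\end{table}

By Minkowski's inequality, Eqs.~(\ref{fixedN}) and (\ref{grid}) remain valid if
each probability is averaged over $t$ with the weight of the antineutrino
experiment, although they need no longer be saturated.
LSND measured $\langle\bar P\rangle=(2.64\pm0.67\pm0.45)\times10^{-3}$ at
$L/E\simeq0.5$--$1.5$~m/MeV \cite{LSND}.
The cases $n=2$ and $n=3$ require neutrino data up to $1.5$ and $3$~m/MeV,
which correspond to $400$ and $200$~MeV at the $600$~m baseline of ICARUS.

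Table~\ref{tab} shows that a limit $P\le10^{-4}$ in the larger range raises the
required value of $d_ed_\mu$ by about 70\%, whatever the number of sterile
neutrinos.
For orientation, solar data give $|U_{e4}|^2\lesssim0.017$ \cite{solar} and
atmospheric data give $|U_{\mu4}|^2<0.041$ \cite{SK} at 90\% CL in the 3+1
scheme.
Their product, $0.7\times10^{-3}$, is compatible with the first column of
Tab.~\ref{tab} and with none of the others.
In the 3+2 scheme, Eq.~(\ref{32}) shows that a limit $P<1.6\times10^{-4}$ in the
same range would rule out the LSND central value without any disappearance
data.

These comparisons are not statistical exclusions.
The LSND uncertainty is about 30\%, and the quoted mixing limits were derived
for one sterile neutrino.
Moreover, the MicroBooNE contour \cite{uB} assumes the 3+1 spectral shapes and
cannot be inserted directly in Eq.~(\ref{grid}).
What is needed is a limit on $P$ in bins of $L/E$ which allows for the
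disappearance of the intrinsic $\nu_e$'s of the beam.

\section{Beyond Mixing Parameters: Oscillation Probabilities}
\label{Measured}

Limits on $d_e$ and $d_\mu$ rely on experiments at very different values of
$L/E$.
One may ask for a bound which uses only disappearance in the short-baseline
range.
Without neutrino-mode data such a bound can only be linear, since two-flavor
$\nu_\mu$--$\nu_e$ oscillations have $\bar P=D_e=D_\mu$.
With a null result in neutrino mode it becomes quadratic.

Fix an integer $m\ge1$, and let $\sigma_\alpha^2$ be the smallest of the
survival probabilities of $\nu_\alpha$ at $t,2t,\dots,mt$.
For any number of neutrinos with arbitrary masses and unitary mixing, and
without the short-baseline approximation,
\begin{equation}
\sqrt{\bar P(t)}\le\sqrt{F_m(\sigma_e)F_m(\sigma_\mu)}
+\Big(3-\frac2m\Big)\max_{1\le j\le2m-1}\sqrt{P(jt)},
\label{obs}
\end{equation}
where
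\begin{equation}
F_m(\sigma)=\frac{(1-\sigma)(1+m\sigma)}{1+(m-1)\sigma}.
\end{equation}
For $m=1$, exchanging also $t$ and $-t$, we obtain a relation among four
probabilities at the same $L/E$:
\begin{equation}
\left|\sqrt{\bar P}-\sqrt{P}\right|\le\sqrt{D_eD_\mu}.
\label{one}
\end{equation}
This case follows also from the fact that a $2\times2$ block of a unitary
matrix is a contraction.
For larger $m$ and small disappearance,
$F_m\simeq\frac12(1+1/m)D_\alpha^{\max}$.
A null result then gives, at leading order,
$\bar P\le\frac14(1+1/m)^2D_e^{\max}D_\mu^{\max}$.
For $m\to\infty$ and the constant disappearance $D_\alpha\simeq2d_\alpha$, this
agrees with Eq.~(\ref{main}).
Note that Eq.~(\ref{obs}) concerns probabilities which are not averaged over
the resolution.

The proof uses the idea of linear prediction (see \cite{GS}).
Let $V$ be the unitary evolution operator over the step $t$, and define
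\[
e_i=V^{-i}|\nu_e\rangle\quad(0\le i\le m),
\qquad
\mu_j=V^j|\nu_\mu\rangle\quad(-1\le j\le m-1).
\]
Then $\langle e_i|\mu_j\rangle=A((i+j)t)$, where $A$ is now the exact amplitude.
The numbers $s_i=|\langle e_0|e_i\rangle|$ obey $s_i\ge\sigma_e$, and
$|\langle e_i|e_{i'}\rangle|=s_{|i-i'|}$.
Choose phases $\eta_i$ such that $\eta_i\langle e_0|e_i\rangle=s_i$, and put
\[
v=e_0-b\sum_{i=1}^m\eta_ie_i,
\qquad
b=\frac{\sigma_e}{1+(m-1)\sigma_e}\le\frac1m .
\]
Expanding the norm, we have
\begin{equation}
\|v\|^2\le1+mb^2-2b\sum_{i=1}^m\left[1-b(m-i)\right]s_i .
\end{equation}
The square brackets are positive, so that we can replace each $s_i$ with
$\sigma_e$.
The result is
$\|v\|^2\le1-m\sigma_e^2/[1+(m-1)\sigma_e]=F_m(\sigma_e)$.
In the same way we construct $u=\mu_{-1}-b'\sum_{j=0}^{m-1}\eta_j'\mu_j$, with
$b'\le1/m$ and $\|u\|^2\le F_m(\sigma_\mu)$.

The scalar product $\langle v|u\rangle$ is equal to $A(-t)$ plus amplitudes
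$A(jt)$ with $0\le j\le2m-1$.
Among these, $2m$ have coefficients of modulus at most $1/m$, and two of them
are $A(0)=0$.
The other $m^2$ have coefficients of modulus at most $1/m^2$.
Hence, Eq.~(\ref{obs}) follows from $|\langle v|u\rangle|\le\|v\|\,\|u\|$.

For a null result, Eq.~(\ref{obs}) is saturated for all $m$ and all
$\sigma_\alpha<1$.
Take $m+1$ unit vectors $e_i$ whose mutual scalar products are all equal to
$\sigma_e$.
The distance of $e_0$ from the span of the others is exactly
$F_m(\sigma_e)^{1/2}$, and it is attained along the vector $v$.
Take similarly the $\mu_j$'s, with scalar products $\sigma_\mu$.
Place the two families in a space of dimension $2m+1$ in such a way that the
span of $e_1,\dots,e_m$ and that of $\mu_0,\dots,\mu_{m-1}$ are orthogonal, and
both $v$ and $u$ point along the remaining direction.
The only non-zero scalar product between the families is then
\[
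\langle e_0|\mu_{-1}\rangle=\sqrt{F_m(\sigma_e)F_m(\sigma_\mu)} .
\]
The map $e_i\mapsto e_{i-1}$ ($1\le i\le m$), $\mu_j\mapsto\mu_{j+1}$
($-1\le j\le m-2$) preserves scalar products, and extends to a unitary operator
$V$.
Its eigenphases and eigenvectors define a scheme with $2m+1$ massive neutrinos,
in which $\nu_e=e_0$ and $\nu_\mu=\mu_0$.
This scheme has the prescribed survival probabilities, has $P(jt)=0$ for
$1\le j\le2m-1$, and gives equality in Eq.~(\ref{obs}).
Its mixing may be large.
When $d_e$ and $d_\mu$ are known to be small, Eq.~(\ref{grid}) supplies
additional information.

\section{Conclusions}

CP violation can hide short-baseline antineutrino appearance from a
neutrino-mode search, but only if the active-sterile mixing is larger than the
usual appearance-disappearance bound requires.
For any number of heavier sterile neutrinos, the optimal bound passes from
$4d_ed_\mu$ to $d_ed_\mu$ in the limit of a null result.
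For finite sensitivity one can use Eq.~(\ref{grid}), whose coefficients are
optimal, or Eq.~(\ref{obs}), which does not involve the mixing.
Applying them to the MicroBooNE and SBN data requires model-independent limits
on $\nu_\mu\to\nu_e$, which we have not extracted.

The factor of four is also the most that can be gained.
There are towers of sterile neutrinos with $\bar P\simeq d_ed_\mu$ at the LSND
value of $L/E$, arbitrarily small neutrino appearance in any given range, and
practically constant disappearance.
We do not propose them as an explanation of LSND, since the required mixing is
large.
They show that neutrino-mode appearance searches and searches for spectral
distortions cannot by themselves exclude all 3+$N$ interpretations.
For that purpose one needs absolute limits on $d_e$ and $d_\mu$, or a direct
measurement with antineutrinos such as JSNS$^2$.

\end{document}
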